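\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cQ{\mathcal Q}
\def\cB{\mathcal B}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The sharp threshold for finding planted cliques by gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheissari, Jagannath and Xu showed that gradient descent on a Lagrangian relaxation of the maximum clique problem, started from the full vertex set, finds a planted clique of size $C\sqrt n$ with probability close to one if $C$ is large. We determine the threshold of this algorithm. There is a constant $c_*$ such that, for every Lagrange multiplier $\gamma>1$ and with high probability, gradient descent recovers a planted clique of size $k\ge(c_*+\e)\sqrt n$, and is trapped at a set of logarithmic size if $k\le(c_*-\e)\sqrt n$. The constant is defined by a boundary problem for Brownian motion and satisfies $e^{-1/2}\le c_*<0.97$. Above the threshold, the associated Gibbs sampler succeeds at every inverse temperature $\beta\ge C(\log n)/k$. This order is optimal, and it includes the constant temperatures at which success was conjectured.
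\end{abstract}

\maketitle

\section{Introduction}

In the planted clique problem, $k$ hidden vertices of an Erd\H os--R\'enyi graph $\mathsf G(n,\frac12)$ are joined into a clique, and the task is to find them. The clique is identifiable once $k\ge(2+\e)\log_2n$, but no polynomial-time algorithm is known for $k=o(\sqrt n)$. Algorithms are therefore compared by the constant they need at the scale $k=c\sqrt n$. It is natural to ask where a general-purpose local optimization method stands in this comparison.

Much is known for algorithms designed for the problem. The scale $\sqrt n$ was first reached by the spectral method of Alon, Krivelevich and Sudakov \cite{AKS}. Feige and Ron \cite{FR} analyzed an algorithm that repeatedly deletes a vertex of least degree. They proved success with probability $2/3$ for large $c$, and observed experimentally that much smaller constants suffice. Dekel, Gurel-Gurevich and Peres \cite{DGP} gave a different linear-time algorithm that succeeds with high probability for $c\ge1.261$. The message-passing algorithm of Deshpande and Montanari \cite{DM} works in nearly linear time for $c>e^{-1/2}$. The best current tradeoffs between $c$ and the running time are due to Kunisky and Mao \cite{KM}.

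Less is known for local dynamics. Jerrum \cite{Jer} showed that the Metropolis process on cliques is slow below $\sqrt n$. Chen, Mossel and Zadik \cite{CMZ} showed that it fails for $k=n^\alpha$ with any $\alpha<1$. Following a question of Gamarnik and Zadik \cite{GZ}, Gheissari, Jagannath and Xu \cite{GJX} enlarged the state space to all vertex subsets and penalized missing edges by a Lagrange multiplier $\gamma$. For $\gamma>3$ they proved that gradient descent from the full vertex set succeeds with probability $1-\e$ when $k\ge C(\e,\gamma)\sqrt n$. They proved the same for a Gibbs sampler at inverse temperature $\beta\ge C\log n$, and conjectured that a large constant $\beta$ suffices. As far as we know, theirs is still the best result for these chains. In particular no explicit constant was known (see \cite[Section 1.1]{KM}), nor any failure result from this initialization.

We show that gradient descent has a sharp threshold $c_*\sqrt n$, the same for all $\gamma>1$, and that $c_*<1$. We also prove the conjecture on the temperature, in a stronger form that is optimal up to a constant factor.

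\subsection{Main results}

Let $G\sim\mathsf G(n,\frac12,k)$ be the graph on $V=[n]$ in which a uniformly random $k$-set $K$ is a clique and all other pairs are edges independently with probability $\frac12$. For $\gamma>1$ and $U\subseteq V$, with $E(U)$ the set of edges inside $U$, the Hamiltonian of \cite{GJX} is
\begin{equation}\label{eq:H}
H(U)=-|E(U)|+\gamma\Big[\binom{|U|}2-|E(U)|\Big].
\end{equation}
The neighbors of $U$ are the sets at Hamming distance at most one from it, including $U$ itself. \emph{Gradient descent} $(S_t)$ moves to a neighbor of least energy, breaking ties uniformly, and is absorbed when no neighbor has lower energy. The \emph{Gibbs sampler} $(S^\beta_t)$ moves to a neighbor $U'$ with probability proportional to $e^{-\beta H(U')}$. We regard gradient descent as the case $\beta=\infty$. Both chains start from $V$. The constant $c_*$ is defined in \eqref{eq:cstar} below.

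\begin{Th}\label{thm:success}
Let $\gamma>1$, $\e>0$ and $k\ge(c_*+\e)\sqrt n$. With probability $1-o(1)$,
\[
S_t=K\qquad\text{for all }t\ge n+k .
\]
Moreover, there is $C=C(\e,\gamma)$ such that if $\beta\ge C(\log n)/k$, then with probability $1-o(1)$ we have $S^\beta_t=K$ for all $n+k\le t\le e^{2\beta k/C}$.
\end{Th}

\begin{Rem}
Every constant $\beta>0$ is covered, and the order $(\log n)/k$ cannot be lowered. Indeed, adding a vertex to $K$ costs at most $\gamma k$. So if $k\le n/2$ and $\beta\le(\log n)/(2\gamma k)$, the sampler stays at $K$ for one step with probability at most $2n^{-1/2}$.
\end{Rem}

\begin{Th}\label{thm:failure}
Let $\gamma>1$, $\e>0$ and $k\le(c_*-\e)\sqrt n$. With probability $1-o(1)$, gradient descent is absorbed within $n+\log^4n$ steps at a set of $O(\log n)$ vertices, fewer than $\e\log n$ of which belong to $K$.
\end{Th}

\subsubsection{The threshold constant}
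Let $B$ be a standard Brownian motion on $[0,1]$. For $f:(0,1]\to[-\infty,\infty]$ put
\[
\Pi_x(f)=\P\big(B_y\ge f(y)\text{ for all }y\in[x,1]\big).
\]
There is a unique upper semicontinuous function $a$ with
\begin{equation}\label{eq:a}
\Pi_x(a)=x\qquad\text{for all }x\in(0,1];
\end{equation}
see Lemma~\ref{lem:a}. A \emph{$c$-profile} is a nondecreasing function $q:(0,1]\to[0,\infty)$ such that $q(x)\le c\,\Pi_x(a-q)$ for all $x$. We define
\begin{equation}\label{eq:cstar}
c_*=\inf\{c>0:\text{ there is a $c$-profile $q$ with }\inf q>0\}.
\end{equation}

The definition reflects how the descent behaves. For most of its run it deletes a vertex of least degree at each step. We show that when $xn$ vertices remain, their signed degrees are, up to a common shift, close to $\sqrt n\,B^v_x$ for independent Brownian motions $B^v$, read from $x=1$ towards $x=0$. A fraction $x$ of the vertices survives, so by \eqref{eq:a} deletion takes place at level $a(x)$. If $q(x)\sqrt n$ clique vertices remain, each of them is lifted by $q(x)$. The clique survives when this lift can sustain itself.

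\begin{Th}\label{thm:constant}
We have $e^{-1/2}\le c_*<0.97$.
\end{Th}

Thus gradient descent finds cliques of size $\sqrt n$, in agreement with the simulations in \cite[Figure 1]{GJX}. It does not beat the constant of \cite{DM}.

\subsubsection{Sources of the method}
The reduction of gradient descent to the deletion process of \cite{FR} is due to \cite{GJX} for $\gamma>3$. We extend it to $\gamma>1$ by a switching argument in the style of \cite{McK}. The stochastic domination used in \cite{FR,GJX} is replaced by a two-sided coupling with Brownian motions. That coupling rests on the row trades used to sample matrices with given margins \cite{Ver,Str}. Equation \eqref{eq:a} is an inverse first-passage problem \cite{EJ}. Such problems are known to describe Brownian particles from which the lowest is removed; see Klump \cite{Klu}, and Mercer \cite{Mer} for a soft removal rule. The feedback in the definition of a profile resembles that in the supercooled Stefan problem \cite{DNS}.

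\subsubsection{What is not proved}
We have no closed form for $c_*$. Theorem~\ref{thm:failure} concerns gradient descent only: we do not exclude that below the threshold the Gibbs sampler finds $K$ after a much longer run. We also do not determine the best constant in the condition on $\beta$.

\section{The limiting boundary problem}\label{sec:limit}

This section collects what we need about $a$ and about profiles. Write $\Pi(f)=\P(B\ge f\text{ on }(0,1])$, and write $\phi,\Phi$ for the standard normal density and distribution function. For $h$ with $h(0)=0$ let $\|h\|^2=\int_0^1h'^2$.

We use three standard facts. The first is the Cameron--Martin formula $\P(B+h\in E)=\E[\one_{B\in E}L_h]$, where $L_h=\exp(\int h'\,dB-\|h\|^2/2)$. With H\"older's inequality and the Neyman--Pearson lemma it gives, for $p=\P(B\in E)$ and $0<\e<1$,
\begin{equation}\label{eq:CM}
\P(B+h\in E)\le p^{1-\e}e^{\|h\|^2/(2\e)},\qquad \P(B+h\in E)\le\Phi\big(\Phi^{-1}(p)+\|h\|\big).
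\end{equation}
Taking $h(y)=\e y$ with $\e\to0$ in the formula shows that $\Pi_x(f)$ is unchanged if $B>f$ is required in place of $B\ge f$. The other two facts are
\begin{align}
\Pi_x\big((1-\eta)f+\eta g\big)&\ge\Pi_x(f)^{1-\eta}\,\Pi_x(g)^{\eta}\qquad(0\le\eta\le1),\label{eq:logconcave}\\
\Pi(f)\,\Pi(g)&\le\Pi(f\vee g)\,\Pi(f\wedge g).\label{eq:four}
\end{align}
For constraints at finitely many times, these are Pr\'ekopa's inequality \cite{Pre} and the four functions theorem \cite{KR}, because the finite-dimensional densities of $B$ are log-concave and log-supermodular. They pass to the limit since countably many times determine $\{B\ge f\}$.

\begin{Lemma}\label{lem:a}
Equation \eqref{eq:a} has a unique upper semicontinuous solution. It is continuous, finite on $(0,1)$, and satisfies $a(1)=-\infty$ and $a(x)\le\sqrt x-1.6\,x$.
\end{Lemma}

The map $q\mapsto c\,\Pi_\cdot(a-q)$ is monotone. Hence the pointwise supremum $\bar q_c$ of all $c$-profiles is a $c$-profile, and $\bar q_c(x)=c\,\Pi_x(a-\bar q_c)$. The next lemma says that below $c_*$ the lift becomes negligible compared with the fluctuations $\sqrt x$.

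\begin{Lemma}\label{lem:dichotomy}
If $0<c<c_*$, there is $C_c<\infty$ such that $\bar q_c(x)\le C_c\,x^{3/4}$ for all $x$.
\end{Lemma}

Both lemmas are proved in Section~\ref{sec:def-limit}.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The function $q(x)=\sqrt x-0.3x$ is nondecreasing on $(0,1]$, and $a-q\le-1.3x$ by Lemma~\ref{lem:a}. Since $sB_{1/s}$ is a Brownian motion, the reflection principle gives
\[
\Pi_x(a-q)\ge2\Phi(1.3\sqrt x)-1\ge1.3\sqrt{2x/\pi}\,\Big(1-\frac{1.69\,x}6\Big)\ge1.037\,q(x).
\]
So $q$ is a $(1/1.037)$-profile. It is not $O(x^{3/4})$, so Lemma~\ref{lem:dichotomy} gives $c_*\le1/1.037<0.97$.

For the lower bound, let $h(x)=e^{-1/2}\Phi(\Phi^{-1}(x)+1)$. With $Z$ standard normal, $\|h\|^2=e^{-1}\E e^{-2Z-1}=1$. Let $q$ be a $c$-profile with $c<e^{-1/2}$, so that $q(1)<h(1)$. If $q\le h$ on $[x,1]$, then \eqref{eq:CM} gives $q(x)\le c\,\Pi_x(a-h)\le c\sqrt e\,h(x)$. As $c\sqrt e<1$, $q$ is monotone and $h$ is continuous, the inequality $q\le h$ extends to all of $(0,1]$. Hence $\inf q=0$.
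\end{proof}

\section{Recovery above the threshold}\label{sec:success}

In this section we prove Theorem~\ref{thm:success}. We treat $K$ as fixed unless we say otherwise, and take $n$ large. An event holds \emph{with high probability} if it has probability $1-o(1)$. It holds \emph{with overwhelming probability} if it has probability $1-e^{-\omega(\log^2n)}$.

Let $A_{uv}=1$ for edges, $A_{uv}=-1$ for non-edges, and $A_{vv}=0$. Let $J$ be $A$ with the entries in $K\times K$ set to zero. We write $A(X,Y)=\sum_{u\in X,v\in Y}A_{uv}$, and likewise for $J$. With $\theta=\frac{\gamma-1}{\gamma+1}\in(0,1)$,
\begin{equation}\label{eq:norm}
\tfrac2{1+\gamma}H(U)=\theta\tbinom{|U|}2-\tfrac12A(U,U).
\end{equation}
The \emph{gain} of a move is the decrease in this quantity. Adding $v\notin U$ has gain $A(v,U)-\theta|U|$, and removing $v\in U$ has gain $\theta(|U|-1)-A(v,U)$. The sampler chooses a move with probability proportional to $e^{\beta'\cdot\text{gain}}$, where $\beta'=\frac{1+\gamma}2\beta\ge\beta$.

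Let $\cG_s$ be the event that $|J(X,Y)|\le4\sqrt{s|X||Y|\log n}$ whenever $|X|,|Y|\le s$. Hoeffding's inequality and a union bound give $\P(\cG_s^c)\le n^{-s}$. Splitting by signs shows that on $\cG_s$, if $|X|\le s$ and $y\in\{0,\pm1\}^V$ has $p\le s$ nonzero entries, then
\begin{equation}\label{eq:disc}
\sum_{w\in X}|(Jy)_w|\le16\sqrt{s|X|\,p\log n}.
\end{equation}

The \emph{peeling process} $V=\Lambda_n\supset\Lambda_{n-1}\supset\cdots$ is the chain with only removals allowed. It is indexed by size, so that $|\Lambda_m|=m$. Put $D_m(v)=A(v,\Lambda_m)$ and $k_m=|K\cap\Lambda_m|$. Then $\Lambda_{m-1}=\Lambda_m\setminus\{u_m\}$, where $u_m=v$ with probability
\[
\frac1m\,e^{-\beta'(D_m(v)-\ell_m)},\qquad \ell_m=-\frac1{\beta'}\log\Big(\frac1m\sum_{w\in\Lambda_m}e^{-\beta'D_m(w)}\Big).
\]
For $\beta=\infty$, we set $\ell_m=\min D_m$ and let $u_m$ be a uniformly random minimizer. We call $\ell_m$ the \emph{level}. For every $\lambda>0$ it has the following properties, the first by Jensen's inequality.
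\begin{enumerate}
\item[(L1)] $\ell_m$ is at most the average of $D_m$ over $\Lambda_m$.
\item[(L2)] At most $me^{-\beta\lambda}$ vertices of $\Lambda_m$ have $D_m(v)\le\ell_m-\lambda$.
\item[(L3)] A vertex with $D_m(v)\ge\ell_m+\lambda$ is removed at step $m$ with probability at most $e^{-\beta\lambda}/m$.
\end{enumerate}

The proof uses four lemmas, all proved in Section~\ref{sec:deferred}. The first says that the chain peels as long as the clique is a small part of the current set.

\begin{Lemma}\label{lem:peel}
There are $\eta_0,C_0>0$, depending only on $\gamma$, with the following property. Let $m_0\ge C_0\log n$ and $C_0(\log n)/m_0\le\beta\le\infty$. The chain and the peeling process can be coupled so that, with high probability, if $k_m\le\eta_0m$ for all $m\ge m_0$, then $S^\beta_{n-m}=\Lambda_m$ for all $m\ge m_0$.
\end{Lemma}

The second lemma is the Brownian coupling. For use in Section~\ref{sec:failure}, we allow a mild conditioning. A \emph{star event} is an event of the form
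\[
\cE=\{J_{R\times R}=\Gamma\}\cap\bigcap_{z\notin R}\{(J_{zy})_{y\in R}\in\mathcal S_z\},\qquad\text{with }|R|\le\log^9n,\quad\P(\cE)\ge e^{-\log^9n},
\]
where $R$, $\Gamma$ and the sets $\mathcal S_z$ are deterministic. In this section only $R=\emptyset$ is needed.

\begin{Lemma}\label{lem:coupling}
Fix $\delta\in(0,\frac12]$, and let $0<\beta\le\infty$. Under $\P(\cdot\mid\cE)$, for any star event $\cE$, the peeling process can be coupled with independent standard Brownian motions $(B^v)_{v\in V}$ and random numbers $(\sigma_m)$ so that the following holds with overwhelming probability, uniformly in $\cE$. For every $m\ge n^\delta$ such that $k_l\le l^{4/5}$ for all $l\ge m$, and for every $v\in\Lambda_m$,
\begin{equation}\label{eq:coupling}
\big|D_m(v)-\sigma_m-\sqrt n\,B^v_{m/n}-k_m\one_{v\in K}\big|\le m^{0.46}.
\end{equation}
\end{Lemma}

At the points $x=m/n$, define the rescaled level and clique size by
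\[
f_n(x)=\frac{\ell_m-\sigma_m}{\sqrt n},\qquad q_n(x)=\frac{k_m}{\sqrt n}.
\]
Statements about $f_n$ or $q_n$ on an interval refer to these points.

\begin{Lemma}\label{lem:hydro}
Let $k=O(\sqrt n)$, and let $\beta=\infty$ or $\beta\ge(\log n)/k$. Fix $x_0,M,\e>0$.
\begin{enumerate}
\item[(a)] With high probability, $f_n\le\max(a,-M)+\e$ on $[x_0,1]$.
\item[(b)] If $\beta=\infty$, $k\le c\sqrt n$, and $Q\ge\bar q_c$ is continuous, then with high probability $q_n\le Q+\e$ on $[x_0,1]$.
\end{enumerate}
\end{Lemma}

The last lemma takes over from the peeling process and allows additions.

\begin{Lemma}\label{lem:end}
Fix $\rho\in(0,1]$, put $\eta=\rho\min(\theta,1-\theta)/100$, and let $k\ge\sqrt n/2$. The following holds with high probability. Start from any $S$ with $|S|\le2k^{5/4}$ and $|S\cap K|\ge\rho k$, and make any sequence of moves, each with gain within $\eta k$ of the best available gain. Then $K$ is reached within $|S\triangle K|+2k^{0.77}$ steps. Moreover, every move away from $K$ has gain at most $-40\eta k$.
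\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:success}]
Fix $c_0\in(c_*,c_*+\e)$ and a $c_0$-profile $q$ with $q_0=\inf q>0$. Put $\rho=q_0/(2c_0)\le\frac12$ and $m_0=\min(n,\lceil k^{5/4}\rceil)$. We claim that for $(\log n)/k\le\beta\le\infty$,
\begin{equation}\label{eq:claim}
k_{m_0}\ge\rho k\qquad\text{with high probability.}
\end{equation}

Assume this for now. By Lemma~\ref{lem:peel}, the chain is at $\Lambda_{m_0}$ at time $n-m_0$ with high probability. Take $\eta$ from Lemma~\ref{lem:end} and $C=5/\eta$. At each step, the sampler loses more than $\eta k$ against the best gain with probability at most $(n+1)e^{-\beta\eta k}\le n^{-3}$. So with high probability either chain reaches $K$ by time
\[
(n-m_0)+(m_0+k-2\rho k)+2k^{0.77}\le n+k .
\]
Gradient descent is absorbed there. The sampler leaves within $e^{2\beta k/C}$ steps with probability at most $ne^{-40\eta\beta k+2\beta k/C}=o(1)$.

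It remains to prove \eqref{eq:claim}. We may assume $m_0<n$. Then \eqref{eq:coupling} holds for all $m\ge m_0$, by Lemma~\ref{lem:coupling} with $\delta=\frac12$. By (L3), for any fixed $\e'>0$ the expected number of clique vertices removed while at least $\e'k$ above the level is $O(kn^{-\e'}\log n)$. Thus
\begin{equation}\label{eq:few}
\text{with high probability, only $o(k)$ clique vertices are removed at least $\e'k$ above the level.}
\end{equation}
Next, for $x=m/n$, H\"older's inequality gives
\[
\frac1m\sum_{v\in\Lambda_m}|B^v_x|\le x^{1/8}\Big(\frac1n\sum_{v\in V}\sup_{y\le1}y^{-3/2}|B_y^v|^4\Big)^{1/4},
\]
and the supremum has finite mean. Also $k^2/m\le k^{3/4}$ for $m\ge m_0$. So by (L1) and the law of large numbers, with high probability
\begin{equation}\label{eq:avg}
f_n(x)\le C'x^{1/8}+o(k/\sqrt n)\qquad\text{uniformly in }x\ge m_0/n,
\end{equation}
for an absolute constant $C'$. By passing to subsequences, we may assume that $k/\sqrt n$ tends to some $c\in[c_*+\e,\infty]$.

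Suppose $c=\infty$. All but $o(k)$ clique vertices have $\min B^v\ge-k/(8\sqrt n)$. As long as $k_m\ge k/2$, these lie at least $k/4$ above the level, by \eqref{eq:coupling} and \eqref{eq:avg}. Hence \eqref{eq:few} gives $k_{m_0}=k-o(k)$.

Suppose $c<\infty$. Put $\lambda=c/c_0>1$, $\lambda'=(1+\lambda)/2$ and $\e_1=(\lambda'-1)q_0/3$. Choose $M$ large and $x_0$ small, so that $C'x_0^{1/8}<q_0/2$ and so that the event
\[
N=\Big\{\min_{[0,1]}B\ge-M,\ \min_{[0,x_0]}B\ge-q_0/2\Big\}
\]
fails with probability at most $\e_1/c$. Call $v\in K$ \emph{$x$-safe} if $B^v\in N$ and $B^v\ge a-q$ on $[x,1]$. These events are nested in $x$. By the Glivenko--Cantelli theorem, with high probability the number of $x$-safe vertices is, uniformly in $x$, at least
\begin{equation}\label{eq:safe}
\big(c\,\Pi_x(a-q)-\e_1-o(1)\big)\sqrt n\ge\big(\lambda'q(x)+\e_1\big)\sqrt n .
\end{equation}
By Lemma~\ref{lem:hydro}(a) on $[x_0,1]$ and by \eqref{eq:avg} below $x_0$, an $x$-safe vertex has $B^v+q\ge f_n-\e_1$ on $[x,1]$.

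We now show by downward induction on $m\ge m_0$ that $q_n(x)\ge\lambda'q(x)$ at $x=m/n$. Suppose this holds at all earlier steps. Then $q_n\ge q+3\e_1$ at those steps. By \eqref{eq:coupling}, an $x$-safe vertex was at least $\e_1\sqrt n$ above the level at each of them at which it was present. By \eqref{eq:few}, only $o(k)$ such vertices have been removed, and \eqref{eq:safe} completes the induction. Therefore $k_{m_0}\ge\lambda'q_0\sqrt n\ge\rho k$.
\end{proof}

\section{Failure below the threshold}\label{sec:failure}

In this section we prove Theorem~\ref{thm:failure}, so $\beta=\infty$. We may assume $\e\le\frac12$, and we put $c=c_*-\e$.

The peeling process loses the clique by the time $O(\log n)$ vertices remain. This alone is not enough, since the descent may then add vertices. From a fixed small set it is very unlikely to collect many clique vertices, but the set it actually reaches depends on $G$. We handle this dependence by a union bound over all possible sets. Part (b) of the next lemma supplies the factor that makes this affordable.

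\begin{Lemma}\label{lem:deep}
Fix $\delta\in(0,\frac1{100})$ and let $Q(x)=2C_c\,x^{2/3}$, with $C_c$ as in Lemma~\ref{lem:dichotomy}. There is an integer $m_1\in[n^\delta,2n^\delta]$ such that the event
\[
\cQ=\big\{k_m\le\sqrt n\,Q(m/n)+\log^3n\ \text{ for all }m\ge m_1\big\}
\]
has the following properties.
\begin{enumerate}
\item[(a)] With high probability, $\cQ$ holds and $k_{m_1}\le\log^{0.95}n$.
\item[(b)] Uniformly over star events $\cE$ and sets $T$ of size $O(\log n)$,
\[
\P\big(\cQ\cap\{T\subseteq\Lambda_{m_1}\}\mid\cE\big)\le n^{-(1-2\delta)|T|}\,e^{o(\log^2n)} .
\]
\end{enumerate}
\end{Lemma}

Let $r=\lceil C_0\log n\rceil$, where $C_0=C_0(\gamma)$ is large and at least the constant of Lemma~\ref{lem:peel}. Put $L=\lfloor\log^4n\rfloor$ and $j=\lfloor\e\log n\rfloor$. For an $r$-set $T$, consider gradient descent $U_0=T,U_1,\dots$ started from $T$. We break its ties by independent uniformly random orderings of $V$, one for each step, which we call \emph{priorities}. Let $\cB_T$ be the event that, for some $t\le L$, the union $U_0\cup\dots\cup U_t$ contains exactly $j$ vertices of $K$.

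\begin{Lemma}\label{lem:fixed}
For each fixed $T$, with $K$ uniformly random, $\P(\cB_T)\le n^{-j/4}$.
\end{Lemma}

These lemmas are proved in Section~\ref{sec:def-failure}.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Fix $\delta\in(0,\frac1{100})$ so small that $2\delta r\le j/8$. By Lemma~\ref{lem:deep}(a), with high probability $k_m\le\eta_0m$ for all $m\ge r$, and $k_r<j$. By Lemma~\ref{lem:peel}, then, $S_{n-r}=\Lambda_r$. From that time on we let the descent use the priorities.

We show that $\cB_{\Lambda_r}$ is unlikely. Condition on $K$ and the priorities, and fix $T$. Partition $\cB_T$ according to two pieces of data. The first is the trajectory $(U_0,\dots,U_t)$ up to the first time its union $R$ contains $j$ clique vertices. The second is the matrix $J_{R\times R}$. Given this matrix, the trajectory is followed only if it is consistent with the moves inside $R$. If so, it is followed exactly when no $z\notin R$ is ever preferred to the move made, and for each $z$ this is a condition on $(J_{zy})_{y\in R}$ alone.

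So each piece of the partition is a star event, unless its probability is below $e^{-\log^9n}$. There are $e^{O(\log^8n)}$ pieces. Apply Lemma~\ref{lem:deep}(b) to the star events, average over $K$ and the priorities, and use Lemma~\ref{lem:fixed}. This gives
\[
\P(\cQ\cap\cB_{\Lambda_r})\le\sum_{|T|=r}\P\big(\cQ\cap\{T\subseteq\Lambda_{m_1}\}\cap\cB_T\big)
\le n^r\Big(n^{-j/4-(1-2\delta)r}e^{o(\log^2n)}+e^{-\frac12\log^9n}\Big)=o(1).
\]
Hence, with high probability, the sets visited in the $L$ steps after time $n-r$ all contain fewer than $j$ clique vertices.

With high probability $\cG_s$ holds for all $s\ge r$. For a set of size $s\ge r$ with fewer than $j$ clique vertices, the normalized energy \eqref{eq:norm} is then at least
\[
\theta\tbinom s2-\tbinom j2-2s\sqrt{s\log n}\ge\theta s^2/4,
\]
since $C_0$ is large. The normalized energy of $\Lambda_r$ is at most $r^2$, so all these sets have size at most $2r/\sqrt\theta$. On such sets $H$ takes $O(\log^3n)$ values, as it depends only on $|U|$ and $|E(U)|$. It decreases strictly until absorption, so absorption occurs within the $L$ steps.
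\end{proof}

\section{Deferred proofs}\label{sec:deferred}

\subsection{The boundary and the profiles}\label{sec:def-limit}

\begin{proof}[Proof of Lemma~\ref{lem:a}]
Let $W_s=sB_{1/s}$. Put $b(s)=s\,a(1/s)$ for $s\ge1$ and $b(s)=-\infty$ for $0<s<1$. Then \eqref{eq:a} says that the first time at which $W_s\le b(s)$ has survival function $\min(1,1/s)$. Ekstr\"om and Janson \cite[Theorems 2.3 and 2.5]{EJ} prove that every positive, nonincreasing, right-continuous survival function arises in this way from exactly one upper semicontinuous boundary on $(0,\infty)$. This gives existence and uniqueness. Clearly $a<\infty$ and $a(1)=-\infty$.

\emph{Continuity} (compare \cite[Section 8]{EJ}). Let $y<x$, with $a(x)>-\infty$ and $t=x-y$ small. With probability $t/2$, we have $B\ge a$ on $[y+t/2,1]$ but not on $[y,1]$. If $a<a(x)-t^{1/3}$ on $[y,y+t/2]$, this event forces $B$ to fall $t^{1/3}$ below $B_x$ somewhere in $[y,x]$. That has probability at most $2e^{-t^{-1/3}/2}<t/2$. So $a(x')\ge a(x)-t^{1/3}$ for some $x'\in[y,y+t/2]$. Iterating, and using upper semicontinuity, we get $a(y)\ge a(x)-5t^{1/3}$.

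Since $a$ is not identically $-\infty$ near $1$, it follows that $a$ is finite and left-continuous on $(0,1)$, with right limits $a(y+)\le a(y)$. Suppose $a(y+)<a(y)$. Wiener measure has full support, so with positive probability $B>a$ on $(y,1]$ and $B_y<a(y)$. Then $x\mapsto\Pi_x(a)$ would jump at $y$, contradicting \eqref{eq:a}. Continuity at $1$ follows from upper semicontinuity.

\emph{The upper bound.} We use the backward Brownian motion of \cite{EJ}. For $s\ge1$ define
\[
U(s,y)=\P\big(W\ge b\text{ on }[1,s],\ W_s+1.6>y\big),\qquad \Psi(s,y)=\frac{y\,\phi(y/\sqrt s)}{s^{3/2}\phi(1)} .
\]
The function $U$ is continuous and at most $1/s$, with equality for $y<b(s)+1.6$. The function $\Psi$ solves the heat equation $\Psi_s=\frac12\Psi_{yy}$. It equals $1/s$ at $y=\sqrt s$ and is smaller for $y>\sqrt s$.

Fix $\tau>1$, and let $\hat W$ be a Brownian motion started at $y>\sqrt\tau$. For $1\le s<s'$, dropping the constraint on $(s,s']$ gives $U(s',y)\le\E\,U(s,y+W_{s'-s})$. So $(U-\Psi)(\tau-t,\hat W_t)$ is a bounded submartingale for $0\le t\le\tau-1$. It is nonpositive when $\hat W_t=\sqrt{\tau-t}$. With $d(z)=(U-\Psi)(1,z)$, optional stopping gives
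\begin{equation}\label{eq:back}
(U-\Psi)(\tau,y)\le\int_1^\infty d(z)\,p(z,y)\,dz .
\end{equation}
Here $p(z,y)$ is the transition density, from time $1$ to time $\tau$, of Brownian motion killed on the curve $\sqrt s$.

We have $d(z)=\Phi(1.6-z)-z\phi(z)/\phi(1)$. The logarithm of the ratio of these two terms is convex in $z$, because the Mills ratio is log-convex. It is negative at $z=1$ and tends to infinity. So $d$ changes sign exactly once on $[1,\infty)$, from negative to positive, at a point $z_0$. Also, with $X\sim N(0.6,1)$,
\[
\int_1^\infty d(z)(z^2-1)\,dz=\E\big[X_+^2+X_+^3/3\big]-2=2.032\,\Phi(0.6)+\tfrac{4.16}3\,\phi(0.6)-2<-0.06 .
\]

Suppose that $\sqrt\tau<y_0<b(\tau)+1.6$. The function $y^2-s$ is space-time harmonic and vanishes on the curve. Hence
\[
\int_{\sqrt\tau}^{y_0}p(z,y)(y^2-\tau)\,dy=(z^2-1)\varrho(z),
\]
where $\varrho(z)$ is the probability that the corresponding Doob transform, started from $z$, is below $y_0$ at time $\tau$. The transform is a one-dimensional diffusion, so $\varrho$ is nonincreasing. Integrating \eqref{eq:back} gives
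\[
\int_{\sqrt\tau}^{y_0}(U-\Psi)(\tau,y)(y^2-\tau)\,dy\le\int_1^\infty d(z)(z^2-1)\varrho(z)\,dz\le\varrho(z_0)\int_1^\infty d(z)(z^2-1)\,dz\le0 .
\]
But $U(\tau,y)=1/\tau>\Psi(\tau,y)$ on $(\sqrt\tau,y_0)$, a contradiction. Thus $b(\tau)\le\sqrt\tau-1.6$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Write $q=\bar q_c$ and $C_1=2e^{10}$. We distinguish two cases.

\emph{Case 1: $q(x_1)\le\sqrt{x_1}/(2C_1)$ for some $x_1\le\frac12$.} Let $h(y)=x_1^{-1/4}y^{3/4}$ on $[0,x_1]$. Let $h$ decrease linearly to zero on $[x_1,2x_1]$ and vanish afterwards. Then $\|h\|^2=17/8$.

Suppose $q\le h$ on $[x,x_1]$. Apply \eqref{eq:four} to $a-q$ on $[x,1]$ and $a$ on $[x_1,1]$, both extended by $-\infty$. This gives $q(x)\,x_1\le q(x_1)\,\Pi_x(a-h)$. Since $h$ vanishes on $[2x_1,1]$, the density $L_h$ is independent of $(B_y)_{y\ge2x_1}$. By H\"older's inequality and \eqref{eq:a},
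\[
\Pi_x(a-h)\le x^{0.9}\,\E\big[L_h^{10};\,B\ge a\text{ on }[2x_1,1]\big]^{0.1}=x^{0.9}(2x_1)^{0.1}e^{9\|h\|^2/2}.
\]
Thus $q(x)\le C_1q(x_1)(x/x_1)^{0.9}\le h(x)/2\le h(x/2)$. By monotonicity, $q\le h$ on $[x/2,x_1]$. Induction gives $q\le h$ on $(0,x_1]$, and the lemma follows.

\emph{Case 2: otherwise.} Then $q(x)\ge\delta_1\sqrt x$ on $(0,1]$ for some $\delta_1>0$. We show that $c_*\le\lambda^2c$ for every $\lambda>1$, which contradicts $c<c_*$.

Choose $M$ with $\Pi_{1/2}(-M\sqrt y)\ge2^{-1/4}$. Brownian scaling and \eqref{eq:four} give $\Pi_x(-M\sqrt y)\ge x^{1/4}/2$ for all $x$. Take $\eta\in(0,1)$ with $\eta(M+1)\le(\lambda-1)\delta_1$. Since $a(y)\le\sqrt y$,
\[
a-\lambda q\le(1-\eta)(a-q)+\eta(-M\sqrt y).
\]
By \eqref{eq:logconcave}, $\Pi_x(a-\lambda q)\ge(\delta_1\sqrt x/c)^{1-\eta}(x^{1/4}/2)^\eta$. As $\lambda q$ is a $\lambda c$-profile, $\hat q=\bar q_{\lambda c}$ satisfies $\hat q(x)\ge\lambda c\,\Pi_x(a-\lambda q)$. Hence $\hat q(x)/\sqrt x\to\infty$ as $x\to0$.

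We can therefore choose $x_2$ with $\P\big(\min_{[0,x_2]}B\ge\sqrt{x_2}-\hat q(x_2)\big)\ge1/\lambda$. Let $q^\circ=\max(\hat q,\hat q(x_2))$. For $x<x_2$, \eqref{eq:four} gives
\[
\Pi_x(a-q^\circ)\ge\lambda^{-1}\Pi_{x_2}(a-\hat q)=\frac{q^\circ(x)}{\lambda^2c}.
\]
So $q^\circ$ is a $\lambda^2c$-profile with positive infimum.
\end{proof}

\subsection{The Brownian coupling}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Let $Z_m(v)=J(v,\Lambda_m)$, so that $D_m(v)=Z_m(v)+(k_m-1)\one_{v\in K}$ for $v\in\Lambda_m$. We may assume $k\le n^{4/5}$, since otherwise there is nothing to prove.

For $z\notin R$, call $(J_{zy})_{y\in R}$ the \emph{pattern} of $z$. Let $F$ consist of $R$ and all $z\notin R$ whose pattern lies outside $\mathcal S_z$ or can be moved outside by one sign change. Without conditioning, the patterns are independent and uniform, and $\sum_z\P(\text{pattern of }z\notin\mathcal S_z)\le-\log\P(\cE)$. So $\E|F\setminus R|\le(|R|+1)\log^9n$. By Chernoff's bound, the event
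\[
\cG=\{|F|\le n^{\delta/10}\}\cap\bigcap_{s\ge n^\delta}\cG_s
\]
fails with probability $\exp(-n^{\Omega(1)})$. The same is then true given $\cE$. Except where stated, we now work given $\cE$.

\emph{Step 1: the initial degrees.} We couple $Z_n$ with independent standard normals $(g_v)$ so that, with overwhelming probability,
\begin{equation}\label{eq:init}
\max_v|Z_n(v)-\sqrt n\,g_v|\le n^{0.45}.
\end{equation}
First ignore the conditioning, and complete $J$ to a symmetric matrix $J^0$ with independent signs above the diagonal. Generate $J^0$ as follows. Sample the independent sums $r_u=\sum_{v>u}J^0_{uv}$ and, independently, fair signs $(\zeta_{uv})_{u<v}$. In row $u$ of $\zeta$, change a uniformly chosen minimal set of signs to bring the sum to $r_u$.

For fixed $v$, the differences $J^0_{uv}-\zeta_{uv}$, $u<v$, are independent and centered. Each is nonzero with probability at most $(n-u)^{-1/2}$. By Bernstein's inequality, their sum is at most $n^{0.3}$ in absolute value with overwhelming probability. Likewise $|J^0(v,K)|\le n^{0.44}$. The variables $r_v+\sum_{u<v}\zeta_{uv}$ are independent, and each is a sum of $n-1$ fair signs. Skorokhod's embedding couples each of them with an $N(0,n)$ variable to within $n^{0.3}$.

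To impose $\cE$, reset $J_{R\times R}$ to $\Gamma$ and resample every pattern outside $\mathcal S_z$ conditionally on lying in $\mathcal S_z$. This changes each row sum by at most $2|F|$, and proves \eqref{eq:init}. We take $(g_v)$ to be conditionally independent of $J$ given $Z_n$.

\emph{Step 2: trades.} Let $\cF_m$ be generated by $(g_v)$, $Z_n$, the vertices $u_n,\dots,u_m$, the rows of $J$ indexed by $u_n,\dots,u_{m+1}$, and the auxiliary signs $(\xi_{i,v})_{i>m}$ built in Step~3. The choices of the $u_i$ and the auxiliary signs depend only on revealed data and fresh randomness. So given $\cF_m$, the matrix $J$ is uniform among the matrices in $\cE$ with the given row sums and revealed rows.

Call step $m$ \emph{regular} if
\[
m\ge n^\delta,\qquad k_m\le m^{4/5},\qquad\max_{v\in\Lambda_m}|Z_m(v)|\le m^{0.51},\qquad\P(\cG^c\mid\cF_m)\le1/n .
\]
By Markov's inequality, the last condition holds for all $m$ with overwhelming probability. Fix a regular step, and drop the index $m$ from $u_m$, $\Lambda_m$ and $Z_m$. Put $\pi_m=\P(u\in F\mid\cF_m)$ and $\Lambda^\circ=\Lambda\setminus(K\cup R\cup\{u\})$. Let $N$ be the set of $v\in\Lambda$ with $J_{uv}\ne0$; it is determined by $u$ and $\Lambda$.

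Fix $v\in N$ and $w\in\Lambda^\circ\setminus\{v\}$. Let $\Delta$ be the set of $z\in\Lambda\setminus R$ such that $J_{zv}J_{zw}=-1$ and changing both signs keeps the pattern of $z$ in $\mathcal S_z$. Put
\[
b_w=\frac1{|\Delta|}\sum_{z\in\Delta}(J_{zv}-J_{zw})\in[-2,2],
\]
with $b_w=0$ if $\Delta$ is empty. Permuting the pairs $(J_{zv},J_{zw})$ among $z\in\Delta$ preserves $\cE$, $\Delta$, all row sums and all other entries. Let $\mathcal H$ consist of $\cF_m$, possibly with entries of row $u$ outside the columns $v,w$ and with independent randomness. Then
\[
\E[(J_{uv}-J_{uw})\one_{u\in\Delta}\mid\mathcal H]=\E[b_w\one_{u\in\Delta}\mid\mathcal H].
\]
If $u\notin F$, then $\one_{u\in\Delta}=(1-J_{uv}J_{uw})/2$. Therefore
\begin{equation}\label{eq:trade}
\E[J_{uv}-J_{uw}\mid\mathcal H]=\E\big[\tfrac12b_w(1-J_{uv}J_{uw})\mid\mathcal H\big]+O\big(\P(u\in F\mid\mathcal H)\big).
\end{equation}

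To estimate $b_w$, note that on $\cG$
\begin{align*}
\sum_{z\in\Delta}(J_{zv}-J_{zw})&=Z(v)-Z(w)+\one_{v\in K}\,J(w,K\cap\Lambda)+O(m^{0.1}),\\
2|\Delta|&=m-\sum_{z\in\Lambda}J_{zv}J_{zw}+O(m^{0.8}).
\end{align*}
By \eqref{eq:disc} with $s=m$, the sum in the second line exceeds $m^{0.9}$ in absolute value for only $O(m^{0.2}\log n)$ vertices $w\in\Lambda$. Also by \eqref{eq:disc}, the average of $|J(w,K\cap\Lambda)|$ over $w\in\Lambda$ is $O(m^{0.4}\sqrt{\log n})$. Using regularity, we obtain
\begin{equation}\label{eq:b}
\avg_{w\in\Lambda^\circ\setminus\{v\}}\E\Big[\,\Big|b_w-\frac{2(Z(v)-Z(w))}m\Big|\ \Big|\ \cF_m\Big]=O(m^{-0.59}).
\end{equation}
In particular, the average of $\E[|b_w|\mid\cF_m]$ is $O(m^{-0.49})$.

\emph{Step 3: independent signs.} Reveal the entries $J_{uv}$, $v\in N$, in an independent uniformly random order. Let $\mathcal H$ be the information available when the turn of $v$ comes. Couple $J_{uv}$ with a sign $\xi_{m,v}$ that is fair given $\mathcal H$ and differs from $J_{uv}$ with probability $\frac12|\E[J_{uv}\mid\mathcal H]|$. For all other $v\in V$, and at irregular steps, let $\xi_{m,v}$ be a fresh fair sign. Then all the $\xi_{m,v}$ are independent fair signs, independent of $(g_v)$, and those of step $m$ are independent of $\cF_m$.

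Let $O\ni v$ be the set of entries still hidden at the turn of $v$. The sum $J(u,O)$ is $\mathcal H$-measurable, so
\[
\E[J_{uv}\mid\mathcal H]=\frac{J(u,O)}{|O|}+\frac1{|O|}\sum_{w\in O}\E[J_{uv}-J_{uw}\mid\mathcal H].
\]
The size $|O|$ is uniform on $\{1,\dots,|N|\}$, and $O\setminus\{v\}$ is a uniform subset given its size. So the first term has mean absolute value $O(|Z(u)|/m+m^{-1/2})=O(m^{-0.49})$. In the second term, each $w\ne v$ has mean weight at most $1/(|N|-1)$. The vertices $w\in K\cup R$ thus contribute $O(m^{-0.2})$. For the others we use \eqref{eq:trade} and \eqref{eq:b}. Altogether,
\begin{equation}\label{eq:mismatch}
\P(J_{uv}\ne\xi_{m,v}\mid\cF_m)=O(m^{-0.2}+\pi_m)\qquad(v\in N).
\end{equation}

\emph{Step 4: the drift.} By \eqref{eq:mismatch}, $\E[J_{uv}J_{uw}\mid\cF_m]=O(m^{-0.2}+\pi_m)$ for distinct $v,w\in N$. Average \eqref{eq:trade} over $w$, with $\mathcal H=\cF_m$, and use \eqref{eq:b}. With
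\[
\nu_m=\avg_{w\in\Lambda^\circ}\E\big[J_{uw}-Z(w)/m\mid\cF_m\big],
\]
we get, for all $v\in\Lambda\setminus\{u\}$,
\begin{equation}\label{eq:drift}
\E[J_{uv}\mid\cF_m]=\nu_m+\frac{Z(v)}m+d_m(v),\qquad d_m(v)=O\big(m^{-0.59}+\pi_m+m^{-0.49}\one_{u\in K}\big).
\end{equation}
The last term covers the case $v\notin N$. In that case $u,v\in K$ and $J_{uv}=0$. Also $J(u,\Lambda^\circ)=Z(u)+O(|R|)$, so $\nu_m=O(m^{-0.49})$. At irregular steps we set $\nu_m=0$.

\emph{Step 5: summation.} Define $\sigma_n=0$ and $\sigma_{m-1}=(1-\frac1m)\sigma_m-\nu_m$. Put
\[
e_i(v)=J_{u_iv}-\E[J_{u_iv}\mid\cF_i]-\xi_{i,v}.
\]
Suppose that $v\in\Lambda_m$ and that all steps $i>m$ are regular. From $Z_{i-1}(v)=Z_i(v)-J_{u_iv}$ and \eqref{eq:drift},
\begin{equation}\label{eq:sum}
\frac{Z_m(v)-\sigma_m}m=\frac{Z_n(v)}n-\sum_{i=m+1}^n\frac{\xi_{i,v}+d_i(v)+e_i(v)}{i-1}.
\end{equation}

The event $\{u_i\in F\}$ is $\cF_{i-1}$-measurable, so $\exp\sum_{i>m}(\pi_i/2-\one_{u_i\in F})$ is a supermartingale as $m$ decreases. Hence $\sum_i\pi_i\le4n^{\delta/10}$ with overwhelming probability. By regularity, for $l\ge m$ at most $(2l)^{4/5}$ steps $i\in(l,2l]$ have $u_i\in K$. It follows that the $d_i$ contribute $O(m^{-0.59})$ to \eqref{eq:sum}.

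The terms $e_i(v)/(i-1)$, set to zero at irregular steps and once $v$ is chosen for removal, are martingale differences bounded by $3/m$. By \eqref{eq:mismatch}, their conditional variances sum to
\[
O\Big(\sum_{i>m}i^{-2}\big(i^{-0.2}+\pi_i+\one_{u_i\in K}\big)\Big)=O(m^{-1.2}).
\]
Freedman's inequality \cite{Fre} says that a martingale with increments at most $b$ exceeds $\lambda$ in absolute value, while having predictable variance at most $V_0$, with probability at most $2\exp(-\lambda^2/(2V_0+2b\lambda))$. So with overwhelming probability the $e_i$ contribute at most $m^{-0.55}$, for all $v$ and all $m\ge n^\delta$.

Independently for each $v$, embed the walk $g_v/\sqrt n-\sum_{i>m}\xi_{i,v}/(i-1)$ in a standard Brownian motion $W^v$, starting at time $1/n$. The embedding time for index $m$ is $1/n+\sum_{i>m}(i-1)^{-2}\varsigma_i$, where the $\varsigma_i$ are independent with mean one and exponential tails. With overwhelming probability this is within $m^{-1.4}$ of $1/m$, and the walk is within $m^{-0.6}$ of $W^v_{1/m}$. Put $B^v_x=x\sqrt n\,W^v_{1/(nx)}$. These are independent standard Brownian motions, with $\sqrt nB^v_{m/n}=mW^v_{1/m}$. By \eqref{eq:init} and \eqref{eq:sum},
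\begin{equation}\label{eq:Zclose}
Z_m(v)-\sigma_m-\sqrt n\,B^v_{m/n}=O(m^{0.45}),
\end{equation}
which gives \eqref{eq:coupling}.

Finally we check regularity. With overwhelming probability,
\begin{equation}\label{eq:BMbound}
|B^v_y|\le\sqrt y\,\log^2n\qquad\text{for all $v$ and all }y\ge1/n .
\end{equation}
On $\cG$, the average of $Z_m$ over $\Lambda_m$ is at most $4\sqrt{m\log n}$ in absolute value. Averaging \eqref{eq:Zclose} gives $\sigma_m=O(\sqrt m\log^2n)$, and then \eqref{eq:Zclose} gives $\max|Z_m|\le m^{0.51}$. By downward induction, all steps in the range of the lemma are regular.
\end{proof}

\subsection{Deferred proofs for recovery}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
We take $\eta_0$ small in terms of $\theta$, and then $C_0$ large. We first show that, with high probability, there are no $l>m\ge C_0\log n$ with
\begin{equation}\label{eq:return}
k_m\le\eta_0m,\qquad A(u_l,\Lambda_l)\le\eta_0l,\qquad A(u_l,\Lambda_m)\ge\theta m/2 .
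\end{equation}
Fix $l$, $m$ and $s\le\eta_0l$. A \emph{configuration} is a graph together with a sequence $u_n,\dots,u_{m+1}$. Write $u=u_l$ and $Y=\Lambda_{l-1}\setminus\Lambda_m$. Let $\Omega_d$ be the set of configurations with $k_m\le\eta_0m$, $A(u,\Lambda_l)=s$ and $A(u,\Lambda_m)=d$. Put $p_d=\P(\Omega_d\cap\cG_m)$.

We switch from $\Omega_d$ to $\Omega_{d-4}$ as follows. Choose two non-adjacent neighbors $v,v'$ of $u$ in $\Lambda_m\setminus K$, and two non-neighbors $w,w'$ of $u$ in $Y$. Delete the edges $uv,uv'$ and insert $vv',uw,uw'$. At every step $i>m$, the degree of $u_i$ in $\Lambda_i$ is unchanged, and no degree in $\Lambda_i$ decreases. So the probability of the configuration does not decrease, for any $\beta$.

Let $d\ge\theta m/4$. The vertex $u$ has $(m+d)/2$ neighbors in $\Lambda_m$. So on $\cG_m$ there are at least $(1+\theta/4)m^2/16$ choices of $\{v,v'\}$. If the switched graph is in $\cG_m$, there are at most $m^2/16$ choices of $\{v,v'\}$ for undoing a switch.

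The numbers $n^+$ and $n^-$ of neighbors and non-neighbors of $u$ in $Y$ are determined by $l,m,s,d$. They satisfy $n^+-n^-=s-d\le\eta_0(n^++n^-)-4$, so $(1-\eta_0)(n^++2)\le(1+\eta_0)(n^--1)$. The ratio of forward to backward choices of $\{w,w'\}$ is therefore
\[
\binom{n^-}2\Big/\binom{n^++2}2\ge\Big(\frac{1-\eta_0}{1+\eta_0}\Big)^2 .
\]
Every configuration has at most $n^4$ preimages. Double counting gives
\[
p_d\le\frac{p_{d-4}}{1+\theta/8}+n^4\,\P(\cG_m^c)\qquad(d\ge\theta m/4).
\]
For $d\ge\theta m/2$, iterating $\lfloor\theta m/16\rfloor$ times gives $p_d\le e^{-\Omega(m)}+n^{5-m}$. A union bound over $l,m,s,d$ excludes \eqref{eq:return}.

Now suppose $k_m\le\eta_0m$ for all $m\ge m_0$. On $\cG_m$, the average of $D_m$ is at most $4\sqrt{m\log n}+\eta_0^2m\le\eta_0m/2$. By (L1) and (L3), with high probability
\[
A(u_l,\Lambda_l)\le\ell_l+2(\log n)/\beta\le\eta_0l\qquad\text{for all }l\ge m_0 .
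\]
Since \eqref{eq:return} is excluded, every addition to $\Lambda_m$ has negative gain. The best removal has gain at least $\theta m/2$. So gradient descent removes a vertex, and the sampler does so except with probability $(n+1)e^{-\beta\theta m/2}\le n^{-2}$. Given that it removes a vertex, the chain chooses it as the peeling process does.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hydro}]
It suffices to show that every subsequence has a further subsequence along which the conclusions almost surely hold for large $n$. We may therefore fix a sequence of outcomes with the following properties.
\begin{itemize}
\item The bound \eqref{eq:coupling} holds for all $m\ge n^{2/3}$.
\item The empirical law of $(B^v)_{v\in V}$ converges weakly to Wiener measure. If $k\to\infty$, so does that of $(B^v)_{v\in K}$.
\item For each $\e'>0$, only $o(n)$ vertices are removed at least $\e'\sqrt n$ above the level. This uses (L3).
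\end{itemize}
If a conclusion fails infinitely often, pass to a subsequence along which it always fails and along which the limits below exist.

Let $f_n=-\infty$ except at the points $m/n$ with $m\ge n^{2/3}$. By compactness of hypographical convergence \cite[Theorem 7.6]{RW}, we may assume there is an upper semicontinuous $f$ with two properties. First, $\limsup f_n(y_n)\le f(y)$ whenever $y_n\to y\in(0,1]$. Second, for each $y$ with $f(y)>-\infty$ there are grid points $y_n\to y$ with $f_n(y_n)\to f(y)$.

Put $\Theta^v=m/n$ if $v=u_m$. We may assume that the empirical law of $(B^v,\Theta^v)_{v\in V}$ converges to the law of a pair $(B,\Theta)$. Here $B$ is a Brownian motion and $\Theta$ is uniform on $[0,1]$. Clique vertices do not affect this limit.

The third property of the outcomes and the first property of $f$ give $B_\Theta\le f(\Theta)$ almost surely. Applying (L2) at the times $y_n$ gives $B_y\ge f(y)$ almost surely on $\{\Theta<y\}$. Using this on a countable dense subset of the graph of $f$, we get $B\ge f$ on $(\Theta,1]$ almost surely. So, up to null sets,
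\[
\{B>f\text{ on }[x,1]\}\subseteq\{\Theta<x\}\subseteq\{B\ge f\text{ on }[x,1]\}.
\]
The outer events have the same probability. Hence $\Pi_x(f)=x$, and $f=a$ by Lemma~\ref{lem:a}. The first property of $f$ and the continuity of $a$ now give (a).

For (b), we may assume $k/\sqrt n\to c'\in(0,c]$, the case $c'=0$ being trivial. Let $(B,\Theta)$ now be a limit of the empirical law over $K$. Put $q(x)=c'\,\P(\Theta<x)$, which is left-continuous. Let $y$ be a continuity point of $q$, with $y_n$ as above. Then $q_n(y_n)\to q(y)$. Since $\beta=\infty$, every clique vertex present at $y_n$ has $B^v_{y_n}+q_n(y_n)\ge f_n(y_n)-o(1)$. So $B_y\ge a(y)-q(y)$ almost surely on $\{\Theta<y\}$.

Taking left limits along a countable dense set of such $y$ gives $B\ge a-q$ on $(\Theta,1]$. Thus $q(x)\le c\,\Pi_x(a-q)$, and so $q\le\bar q_c\le Q$. The functions $q_n$ are monotone and converge to $q$ at its continuity points, and $q_n(1)\le c=\bar q_c(1)$. Since $Q$ is continuous, (b) follows.
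\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
With high probability, $\cG_s$ holds for $s=\lceil3k^{5/4}\rceil$, and $|J(v,K)|\le\eta k$ for all $v$. Assume these events. The statement about moves away from $K$ is then immediate.

Consider a current set $S\ne K$ satisfying
\begin{equation}\label{eq:standing}
|S|\le3k^{5/4},\qquad k':=|S\cap K|\ge\rho k/2 .
\end{equation}
Note that $\min(\theta,1-\theta)\,k'\ge50\eta k$. Call $v$ \emph{exceptional} for $S$ if $|J(v,S)|>\eta k$. By \eqref{eq:disc}, at most $k^{0.51}$ vertices are exceptional. There are three cases.
\begin{enumerate}
\item[(A)] If $|S\setminus K|>k^{0.6}$, removing a non-exceptional vertex of $S\setminus K$ gains at least $\theta(|S|-1)-\eta k$.
\item[(B)] If $|S\setminus K|\le k^{0.6}$ and $K\not\subseteq S$, adding a clique vertex gains at least $(1-\theta)k'-2k^{0.6}$.
\item[(C)] If $|S\setminus K|\le k^{0.6}$ and $K\subsetneq S$, removing a vertex of $S\setminus K$ gains at least $\theta k-\eta k-k^{0.6}$.
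\end{enumerate}
In each case the best gain is at least $48\eta k$. So every move made gains at least $47\eta k$.

Divide time into windows of $\lfloor\eta k\rfloor$ steps. The quantity $A(v,S)-\theta|S\setminus\{v\}|$ is the gain of adding $v$, or minus the gain of removing it. It changes by at most $2$ per step. Hence no vertex moves twice in a window.

Call a move \emph{wrong} if it increases $|S\triangle K|$. A vertex $v$ that is not exceptional at the start of a window has $|J(v,S)|\le2\eta k$ throughout it. Such a vertex makes no wrong move in the window. Indeed, if $v\notin K$, adding it gains at most $2\eta k$. If $v\in K$, removing it gains at most $\theta(|S|-1)-k'+1+2\eta k$. In case (A) this is more than $\eta k$ below the best gain, and in cases (B) and (C) it is at most $3\eta k$.

So each window has at most $k^{0.51}$ wrong moves. Until $K$ is reached, the first $4k^{5/4}$ steps contain at most $k^{0.77}$ of them. This maintains \eqref{eq:standing}. Every other move lowers $|S\triangle K|$ by one, and the lemma follows.
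\end{proof}

\subsection{Deferred proofs for failure}\label{sec:def-failure}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
Lemma~\ref{lem:hydro} covers only $m$ of order $n$. To go further, we round the random level to one of $e^{o(\log^2n)}$ step functions and take a union bound over them.

Put $\kappa=\log^{-0.9}n$ and $\chi=\log^{-0.05}n$. Let $x_i=e^{-i\kappa}$ and $I_i=[x_i,x_{i-1}]$ for $1\le i\le N$, where $N$ is the largest index with $nx_N\ge n^\delta$. Let $m_1=\lceil nx_N\rceil$. A \emph{staircase} is a sequence $g=(g_1,\dots,g_i)$ with $i\le N$ and entries in $\chi\mathbb Z\cap[-2\log^2n,2\log^2n]$. There are $\exp(O(\log^{1.9}n\,\log\log n))$ staircases. Define the sets of paths
\begin{align*}
E^-_g&=\big\{\min_{I_l}B\ge(g_l+\chi)\sqrt{x_l}\ \text{ for all }l\le i\big\},\\
E^+_g&=\big\{\max_{I_l}(B+Q)\ge(g_l-2\chi)\sqrt{x_l}\ \text{ for all }l\le i\big\}.
\end{align*}
Call $g$ \emph{admissible} if $\P(E^-_g)\le3x_i$.

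\emph{Step 1: admissible staircases are hard to pass.} We show that, for a constant $C_2=C_2(c,\delta)$ and all admissible $g$,
\begin{equation}\label{eq:plus}
\P(E^+_g)\le C_2\,x_i^{1-\delta}.
\end{equation}
Let $o_l$ be the oscillation of $B$ on $I_l$, divided by $\chi\sqrt{x_l}$ and rounded down to an integer. These variables are independent, and $\P(o_l\ge t)\le2e^{-t^2\chi^2/(16\kappa)}$. For $\mathbf t\in\mathbb Z_{\ge0}^i$ put
\[
h_{\mathbf t}(y)=2Q(y)+4\chi\min\Big(\sqrt y,\frac y{\sqrt{x_i}}\Big)+\chi\max_{l\le i}\frac{t_l\min(y,x_l)}{\sqrt{x_l}} .
\]
Since $\|Q\|<\infty$, we have $\|h_{\mathbf t}\|^2=O\big(1+\chi^2\log(1/x_i)+\chi^2\sum_lt_l^2\big)$. On $I_l$ we have $Q(x_{l-1})\le2Q$. So if $B\in E^+_g$ and $(o_l)=\mathbf t$, then $B+h_{\mathbf t}\in E^-_g$. With $\alpha=\delta/2$, the first bound in \eqref{eq:CM} gives
\begin{align*}
\P(E^+_g)&\le\sum_{\mathbf t}\P(B+h_{\mathbf t}\in E^-_g)^{1-\alpha}\,\P\big((o_l)=\mathbf t\big)^{\alpha}\\
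&\le C\,x_i^{(1-\alpha)^2-C\chi^2}\Big(1+\sum_{t\ge1}2e^{-\alpha t^2\chi^2/(16\kappa)+C\chi^2t^2}\Big)^N,
\end{align*}
where $C=C(c,\delta)$. Since $\chi^2/\kappa=\log^{0.8}n$, the last factor tends to one. As $(1-\alpha)^2>1-\delta$, this proves \eqref{eq:plus}.

\emph{Step 2: the level is admissible.} Work under any star event, with the coupling of Lemma~\ref{lem:coupling}. Let $\cQ_i$ be the event that the inequality defining $\cQ$ holds for all $m\ge nx_i$. We claim that, with overwhelming probability, for every $i\le N$ such that $\cQ_i$ holds,
\begin{equation}\label{eq:cover}
\text{there is an admissible $g$ of length $i$ with $B^v\in E^+_g$ for all }v\in\Lambda_{\lceil nx_i\rceil}.
\end{equation}
On $\cQ_i$ we have $k_m\le m^{4/5}$ for $m\ge nx_i$, so \eqref{eq:coupling} applies. On $I_l$, both its rescaled error $m^{0.46}/\sqrt n$ and the term $\log^3n/\sqrt n$ are $o(\chi\sqrt{x_l})$.

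Let $g_l$ be $\max_{I_l}f_n/\sqrt{x_l}$, rounded up to a multiple of $\chi$. By \eqref{eq:BMbound}, $g$ is a staircase. A vertex of $\Lambda_{\lceil nx_i\rceil}$ was at or above the level at the time attaining each of these maxima. So its path lies in $E^+_g$.

A vertex $v\notin K$ with $B^v\in E^-_g$ stays strictly above the level at all steps $m\ge nx_i$, so it is not removed at any of them. Hence there are at most $nx_i$ such vertices. On the other hand, $nx_i\ge n^\delta$. So by Chernoff's bound, with overwhelming probability every inadmissible staircase $g'$ of length $i$ has more than $nx_i$ vertices $v\notin K$ with $B^v\in E^-_{g'}$. Thus $g$ is admissible, which proves \eqref{eq:cover}.

\emph{Step 3: conclusion.} For (b), apply \eqref{eq:cover} with $i=N$. The paths $(B^v)_{v\in T}$ are independent, and $x_N\le2n^{\delta-1}$. By \eqref{eq:plus} and a union bound over $g$, the probability in (b) is at most
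\[
e^{-\omega(\log^2n)}+e^{o(\log^2n)}\big(C_2x_N^{1-\delta}\big)^{|T|}\le n^{-(1-2\delta)|T|}e^{o(\log^2n)} .
\]

For (a), there is no conditioning. A binomial variable with mean at most $\mu$ exceeds $6\mu+t$ with probability at most $2^{-t}$. So with high probability, every admissible $g$ of length $i$ has at most $6cC_2\sqrt n\,x_i^{1-\delta}+\log^2n$ clique vertices with $B^v\in E^+_g$. Fix a constant $x_*>0$ such that $6cC_2x^{1-\delta}\le Q(x/2)$ for $x\le x_*$. By \eqref{eq:cover} and the monotonicity of $k_m$, $\cQ_i$ implies $\cQ_{i+1}$ whenever $x_i\le x_*$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:hydro}(b), with high probability $\cQ_i$ holds for the first $i$ with $x_i\le x_*$. Hence $\cQ=\cQ_N$ holds with high probability.

Finally, let $g$ be admissible of length $N$. The expected number of clique vertices with $B^v\in E^+_g$ is at most $n^{-1/3}$. So there are more than $\log^{0.95}n$ of them with probability at most $\exp(-\frac13\log^{1.95}n)$. A union bound over $g$ and \eqref{eq:cover} give $k_{m_1}\le\log^{0.95}n$.
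\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
As in the treatment of the empty initialization in \cite{GJX}, we compare with the unplanted graph. Write $\P_X$ for the law of the graph with a clique planted on $X$.

Fix $K$ and a trajectory $\mathbf U=(U_0,\dots,U_t)$ from $T$, with $t\le L$, whose union $R$ first contains exactly $j$ vertices of $K$ at time $t$. The event that the descent follows $\mathbf U$ depends only on the priorities and on the pairs meeting $R$. It is decreasing in the edges between $R$ and $V\setminus R$, since such edges only improve competing additions. Therefore
\[
\P_K(\mathbf U)\le\P_{K\cap R}(\mathbf U)\le2^{\binom j2}\,\P_\emptyset(\mathbf U).
\]
These events are disjoint as $\mathbf U$ varies. So $\P_K(\cB_T)$ is at most $2^{\binom j2}$ times the probability that the descent in the unplanted graph meets at least $j$ vertices of $K$ within $L$ steps. That descent meets at most $r+L$ vertices and does not depend on $K$. Averaging over $K$ gives
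\[
\P(\cB_T)\le2^{\binom j2}\binom{r+L}j\Big(\frac kn\Big)^j\le\big(2^{j/2}\,n^{-1/2+o(1)}\big)^j\le n^{-j/4},
\]
because $j\le\frac12\log n$.
\end{proof}

\end{document}
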